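# THE UN-TRUNCATED DERIVATIVE EXPANSION AT ALL LOOP ORDERS: RENORMALIZATION GROUP COEFFICIENTS AND THEIR CONVERGENCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the resummed one-loop renormalization group equation for nonlocal scalar interactions to every loop order in minimal subtraction, and prove that the resummation converges. For massless light fields it converges up to the heavy-particle threshold, whatever the number of loops. A light mass $m$ lowers the guaranteed limit by $m$ for each internal line.

## INTRODUCTION

When a particle of mass $\Lambda$ is removed from a theory, its propagators survive inside the vertices of the light fields. These vertices are analytic at small momenta, and their Taylor series is the derivative expansion. One runs to lower scales by renormalizing each term with dimensional regularization and minimal subtraction (MS). If the energies or the light mass $m$ are comparable to $\Lambda$, the running of the whole series is needed.

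Bhansali and Georgi [1,2] summed the one-loop $\beta$ functions of all these terms into an integral of the couplings over a finite region. Their summation is formal, with no domain of convergence. Later calculations reach more loops by restricting the operators. There is a two-loop formula for interactions with at most one derivative on each field [3]. There are results up to five loops at fixed operator dimension [4], and at four loops for the twist-two family [5]. Unitarity also expresses anomalous dimensions through phase-space integrals [6].

Convergence of the sum over derivatives is a separate problem. Expansions of Feynman integrals in masses and momenta are known to be asymptotic, but a nonzero radius of convergence is described in [7] as unproved. The operator product expansion of $\phi^4$ theory converges at each loop order [8]. In contrast, the derivative expansion of the exact renormalization group with a cutoff has recently been found to diverge from two loops on [9].

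Does the un-truncated MS equation exist beyond one loop, and at which momenta? We show that it exists at every order. Let $\mathcal E$ be the energy of the external legs, defined in (4), and suppose the vertices are analytic for $\mathcal E<\Lambda$. Then the contribution of any graph with $I$ internal lines converges for

$$\mathcal E+Im<\Lambda .$$

For $m=0$ the running therefore loses none of the original domain. We know of no earlier result of this kind.

The idea is that a vertex with many derivatives acts like a ball in complex position space, and that radii add when vertices merge. We borrow the merging of balls at their weighted centre from [10], and the use of nested clusters in position space from [11].

## GENERAL RESULTS

We work in Euclidean signature in $d=4-\epsilon$ dimensions, with propagator $1/(k^2+m^2)$ and

$$\mathcal L_{\rm int}=\sum_N \mu^{\epsilon(N/2-1)}\,G_N\,\phi^N/N!\,. \tag{1}$$

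Each $G_N$ is a power series in scalar products of momenta. No symmetry is assumed. No operators are removed by equations of motion or four-dimensional identities.

For complex vectors in any integer dimension, define the dual norms

$$\|k\|=\max_e|e\cdot k|,\qquad \|x\|_*=\inf\Big\{\sum_j|a_j|:\ x=\sum_j a_je_j\Big\}, \tag{2}$$

where $e,e_j$ are real unit vectors. Both equal the length on real vectors, and neither is increased by a real linear contraction. Also $|k^2|\le\|k\|^2$ and $|x^2|\le\|x\|_*^2$. For real $X$ and $c>0$,

$$\|z\|_*\le|X|-c\quad\Longrightarrow\quad {\rm Re}\sqrt{(X+z)^2}\ge c, \tag{3}$$

where we take the root nearest $|X|$. To see this, use Hermitian Dirac matrices. The matrix $\gamma\cdot z$ has norm at most $\|z\|_*$, so every eigenvalue of $\gamma\cdot(X+z)$ lies within that distance of $\pm|X|$. These eigenvalues are square roots of $(X+z)^2$.

The energy of a set of legs, and the size of a homogeneous polynomial vertex, are

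$$\mathcal E(p)=\tfrac12\sum_i\|p_i\|,\qquad [G]=\sup\Big\{|G(p)|:\ \sum_i p_i=0,\ \mathcal E(p)\le1\Big\}. \tag{4}$$

The supremum is over complex momenta in all dimensions; $2N$ dimensions suffice for $N$ legs. For an on-shell process in its centre-of-mass frame, $\mathcal E=\sqrt s$.

We say that $G\in\mathcal A(\Lambda)$ if its parts $G^{(r)}$ of degree $r$ satisfy $\limsup\,[G^{(r)}]^{1/r}\le1/\Lambda$. This means that $G$ is analytic for $\mathcal E<\Lambda$. Any partial sum $P$ of the momenta has $\|P\|\le\mathcal E$. So tree-level matching, which gives products of factors $1/(P^2+\Lambda^2)$, produces vertices of this class.

Let $\Gamma$ be a one-particle irreducible (1PI) graph with $L$ loops, $I$ internal lines and vertex set $V$. Give it homogeneous polynomial vertices $G_v$ of degrees $r_v$, with $r=\sum r_v$. Its MS counterterm $C_\Gamma$ is a polynomial in $1/\epsilon$. Each coefficient is a homogeneous polynomial in $(p,m)$ of degree $r+4L-2I$, and vanishes if this number is negative.

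We shall prove that **for every $\delta>0$, each pole coefficient obeys**

$$\boxed{\ |C_\Gamma(p)|\le K\,(1+\delta)^r\,\big(\mathcal E(p)+Im\big)^{r+4L-2I}\prod_v[G_v]\ } \tag{5}$$

**for all complex conserved momenta and all $m\ge0$, with $K$ depending only on $\Gamma$ and $\delta$.** The renormalization group equation will follow. Below, $K$ denotes constants that are independent of the vertex functions, their degrees, $p$ and $m$, unless we say otherwise.

**Integrals in $d$ dimensions.** Consider a translation-invariant function $F$ of $j+1$ points. Suppose it depends on their components along a fixed $\mathbb R^D$, and on the Gram matrix $g$ of the transverse parts of $j$ independent differences. Its integral is

$$\int d^dx\,F=\int dx^\parallel\,\langle W_{d-D},F\rangle,\qquad W_\alpha=\frac{\pi^{j\alpha/2}(\det g)^{(\alpha-j-1)/2}}{\Gamma_j(\alpha/2)}, \tag{6}$$

where $\Gamma_j$ is the multivariate gamma function. The Riesz distribution $W_\alpha$ is entire in $\alpha$ and supported on $g\ge0$. It satisfies [12]

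$$\langle W_\alpha,e^{-{\rm tr}\,Mg}\rangle=(\pi^j/\det M)^{\alpha/2},\qquad W_\alpha=\pi^{-j}\det(\partial_g)W_{\alpha+2}.$$

The first identity is the Gaussian rule of dimensional regularization. The second shows that, for bounded $d$, the integral is controlled by a fixed number of $g$ derivatives of $F$ on $g\ge0$. A linear substitution among the points with determinant $J$ gives the factor $|J|^d$.

**Contraction of indices.** We generate vertices by differentiating with respect to a displacement $y_h$ of each half-line $h$. Fix weights $\rho_h>0$ and numbers $0<\kappa<\kappa'$. Let $G$ be a polynomial in scalar products. Let $f$ be a holomorphic function of the $y_h$, invariant under orthogonal transformations that fix a given $\mathbb R^{D_0}$. We claim that for $|\epsilon|\le1$,

$$\big|G(-i\partial_y)f\big|_{y=0}\le K\,\sup_k\Big(|G(k)|\,e^{-\kappa\sum\rho_h\|k_h\|}\Big)\sup_{\|y_h\|_*\le\kappa'\rho_h}|f(y)|. \tag{7}$$

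Indices on the left are contracted in $d$ dimensions. The suprema are taken in a fixed, sufficiently large integer dimension $D$.

With $D$ in place of $d$, this is the Ehrenpreis–Martineau theorem [13]. It states that an entire function whose exponential type is bounded by the support function of a compact convex set is the Laplace transform of an analytic functional carried by that set. Here the set is $\|y_h\|_*\le\kappa\rho_h$, and the closed graph theorem makes $K$ uniform in $G$.

To change the dimension, put $\alpha=d-D_0$ and $\alpha'=D-D_0$. Let $n$ be twice the number of half-lines. A real rotation places all transverse parts $y^\perp_h$ in $\mathbb C^n$. Define $\tilde f(y)$ as the average of $f(y^\parallel,\tau^{1/2}y^\perp)$ over symmetric $n\times n$ matrices $0\le\tau\le1$, with the matrix beta distribution of parameters $\alpha/2$ and $(\alpha'-\alpha)/2$.

For real $n-1<\alpha<\alpha'-n+1$, the $d$-dimensional contraction with $f$ equals the $D$-dimensional contraction with $\tilde f$. It suffices to check this for polynomial $f$ and for $G$ a Gaussian in the transverse momenta, since Gaussians generate all polynomials in their scalar products. The two contractions are then Wishart averages with a common covariance $u^Tu$, and with $\alpha$ and $\alpha'$ degrees of freedom.

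Let $Y_1,Y_2$ be independent standard $n\times n$ Wishart matrices with $\alpha$ and $\alpha'-\alpha$ degrees of freedom. Write $Y_1+Y_2=Q^TQ$, with $Q$ triangular, and $Y_1=Q^T\tau Q$. Then $\tau$ has the above beta distribution and is independent of $Q$ [14]. Since $u^TY_1u=(Qu)^T\tau(Qu)$, the two averages agree.

The beta density is $W_\alpha(\tau)\det(1-\tau)_+^{(\alpha'-\alpha-n-1)/2}$ times an analytic normalization. For large $\alpha'$ the determinant factor is as smooth as we need. The identity therefore continues to $d$ near 4, with the density replaced by a distribution of fixed order on $0\le\tau\le1$.

The degree-$r$ part of $f(y^\parallel,\tau^{1/2}y^\perp)$ is a polynomial in $\tau$ of degree at most $r/2$. It is bounded by $\sup|f|$, because $\tau^{1/2}$ is a contraction. Markov's inequality bounds its $\tau$ derivatives at the cost of a fixed power of $r$. Summing over $r$ gives $|\tilde f|\le K\sup|f|$ on any smaller ball, which proves (7).

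**A cutoff adapted to merging.** Give each vertex a weight $\rho_v>0$. For $S\subset V$ put $\rho_S=\sum_S\rho_v$ and $c_S=\sum_S\rho_vx_v/\rho_S$. Choose a smooth function $\zeta$ equal to 1 on $[0,1]$ and to 0 on $[1+\eta,\infty)$. Define

$$\chi_V(x)=\prod_{\{S,\,V\setminus S\}}\zeta\big(|c_S-c_{V\setminus S}|/\rho_V\big), \tag{8}$$

where the product runs over splittings into two nonempty parts. For a single point, $\chi=1$. On the support of $\chi_V$ we have $|x_v-c_V|\le(1+\eta)(\rho_V-\rho_v)$.

Fix $b<1$. Let $V'$ be obtained by fusing $v$ and $w$ into one point of weight $\rho_v+\rho_w$ at their weighted centre. For small $\eta$,

$$|x_v-x_w|<b(\rho_v+\rho_w)\quad\Longrightarrow\quad\chi_V=\chi_{V'}. \tag{9}$$

To prove this, write the argument of $\zeta$ as $|M_S|/n_S$, where $M_S=\sum_S\rho_u(x_u-c_V)$ and $n_S=\rho_S(\rho_V-\rho_S)$. The splittings that keep $v,w$ together supply exactly the factors of $\chi_{V'}$. If one of these vanishes, we are done.

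Otherwise, take $S$ containing $v$ but not $w$. Put $S_0=S\setminus v$, $S_1=S\cup w$ and $\theta=\rho_v/(\rho_v+\rho_w)$. Then

$$M_S=(1-\theta)M_{S_0}+\theta M_{S_1}+\frac{\rho_v\rho_w(x_v-x_w)}{\rho_v+\rho_w},\qquad n_S=(1-\theta)n_{S_0}+\theta n_{S_1}+\rho_v\rho_w .$$

Hence $|M_S|\le(1+\eta)(n_S-\rho_v\rho_w)+b\rho_v\rho_w$. This is at most $n_S$ once $\eta\rho_V^2\le(1-b)\rho_{\min}^2$, so all the remaining factors equal 1.

Next regard a partition $\mathcal P$ of $V$ as a weighted set, with points $c_S$ and weights $\rho_S$. Define functions $\psi$ recursively by

$$-\sum_vx_v\cdot\partial_v\,\chi_V=\sum_{|\mathcal P|\ge2}\psi_{\mathcal P}(c)\prod_{S\in\mathcal P}\chi_S . \tag{10}$$

The partition into single points contributes $\psi_V$ itself. For every $b<1$ and sufficiently small $\eta$, the support of $\psi_V$ satisfies

$$|x_v-c_V|\le(1+\eta)(\rho_V-\rho_v),\qquad |x_v-x_w|\ge b(\rho_v+\rho_w)\quad(v\ne w). \tag{11}$$

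The first inequality follows by induction on $|V|$ and the triangle inequality.

For the second, suppose $|x_v-x_w|<b(\rho_v+\rho_w)$. By (9), the terms of (10) with $v,w$ in one block form the same recursion for $V'$. They already add up to the left side. Consider any other term except $\psi_V$, with $v\in S$ and $w\in S'$. On the support of $\chi_S\chi_{S'}$,

$$|c_S-c_{S'}|<(1+\eta)(\rho_S+\rho_{S'}-\rho_v-\rho_w)+b(\rho_v+\rho_w)\le b'(\rho_S+\rho_{S'}).$$

For small $\eta$ we may take $b'=1-(1-b)\rho_{\min}/\rho_V<1$. The term vanishes by the induction hypothesis with $b'$. Thus $\psi_V=0$, as required.

Equation (10) gives the derivative of $\chi_V(x/\lambda)$ with respect to $\ln\lambda$. Integrating from $\lambda=0$ and iterating, we obtain for distinct points

$$\chi_V(x)=\sum_{\mathcal F}\int_0^1\prod_{T\in\mathcal F}\frac{dt_T}{t_T}\,\psi_T(\omega),\qquad \lambda_T=\prod_{U\in\mathcal F,\ U\supseteq T}t_U . \tag{12}$$

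Here $\mathcal F$ runs over families of subsets of size at least two that contain $V$, with any two members nested or disjoint. The children of $T$ are its maximal proper subsets in $\mathcal F$ and its remaining single points. The factor $\psi_T$ now denotes the function $\psi$ of the children $S$ of $T$, evaluated at $\omega_S=(c_S-c_T)/\lambda_T$.

**Counterterms from cutoff graphs.** Introduce an auxiliary regulator $a$ through

$$\Delta(x)=\int_0^\infty d\sigma\,\sigma^a(4\pi\sigma)^{-d/2}e^{-\sigma m^2-x^2/4\sigma}.$$

We use two standard facts for polynomial vertices, real momenta and $m>0$ [15].

1. A connected graph is meromorphic in $(\epsilon,a)$. Poles occur only where $L'\epsilon/2+I'a$ is an integer for a subgraph with $L'\ge1$ loops and $I'$ lines. Elsewhere the graph is smooth in the invariants, with polynomially bounded derivatives.
2. At $a=0$, the sum $\sum_\Theta\Gamma/\Theta$ is regular at $\epsilon=0$. Here $\Theta$ runs over sets of vertex-disjoint 1PI subgraphs, including the empty set, and each subgraph is replaced by its counterterm.

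Extend each $G_v$ to a polynomial in unconstrained momenta. Let $F_\Gamma$ be the graph with $\chi_V$ inserted and $c_V$ fixed at the origin:

$$F_\Gamma=\prod_vG_v(-i\partial_y)\,f\Big|_{y=0},\qquad f=\int d^dx\,\chi_V\,e^{\,i\sum_{\rm ext}p_h\cdot(x_{v(h)}+y_h)}\prod_\ell\Delta(X_\ell). \tag{13}$$

A line $\ell$ joining half-lines $h$ at $v$ and $h'$ at $w$ has $X_\ell=x_v+y_h-x_w-y_{h'}$. The Taylor coefficients of $f$ are defined at large ${\rm Re}\,a$ and continued to $a=0$.

Now allow an extra momentum $q_v$ to enter each vertex without affecting $G_v$. For a subgraph $\gamma$ with leg momenta $k_h$, let $\hat C_\gamma(k)$ be its counterterm at $q_v=-(\rho_v/\rho_\gamma)\sum k_h$. Here $\rho_\gamma$ is the total weight of $\gamma$. For conserved momenta, $\hat C_\gamma=C_\gamma$. We claim

$$\hat C_\Gamma=-\,{\rm Pole}\sum_{\Theta\ne\{\Gamma\}}F_{\Gamma/\Theta}, \tag{14}$$

where each $\gamma\in\Theta$ becomes a vertex with function $\hat C_\gamma$ and weight $\rho_\gamma$.

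To prove it, integrate the second standard fact over the $q_v$ against the Fourier transform of $\chi_Ve^{-ic_V\cdot\sum p}$. This is legitimate for complex $d$. Indeed, $\chi_V$ is a smooth compactly supported function of the full Gram matrix $g$. It is therefore a superposition of Gaussians $e^{-{\rm tr}(1+iB)g}$ with a rapidly decreasing weight in $B$. The first standard fact bounds each Gaussian integral polynomially in $B$.

The result is regular at $\epsilon=0$, and has $\chi_Ve^{-ic_V\cdot\sum p}$ inserted in every term. By (9), when the vertices of $\gamma$ are close this factor depends on them only through $c_\gamma$. The momenta $q_v-(\rho_v/\rho_\gamma)\sum_{w\in\gamma} q_w$ act as derivatives that annihilate $c_\gamma$, so they may be set to zero. This leaves the vertex $\hat C_\gamma$ and the cutoff of the contracted graph. The term $\Theta=\{\Gamma\}$ is $\hat C_\Gamma$ itself, and (14) follows.

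**The contour formula.** With $\nu=1+a-d/2$, the propagator splits as

$$\Delta(x)=(x^2)^\nu\Phi_+(m^2x^2)+m^{-2\nu}\Phi_-(m^2x^2),$$

$$\Phi_+(z)=\frac{\Gamma(-\nu)\,{}_0F_1(1+\nu;z/4)}{4^\nu(4\pi)^{d/2}},\qquad \Phi_-(z)=\frac{\Gamma(\nu)\,{}_0F_1(1-\nu;z/4)}{(4\pi)^{d/2}} .$$

The functions $\Phi_\pm$ are entire. They and their derivatives grow at most as a power times $e^{\sqrt{|z|}}$. Let $H$ be the set of lines on which we choose the first term. At large ${\rm Re}\,a$, a line that begins and ends at the same vertex contributes only the second.

Insert (12) into (13) and change variables from $x$ to $\omega$. This is valid for large ${\rm Re}\,d$, where (6) is an ordinary integral, and then by continuation. The Jacobian is $\prod_Tt_T^{d(|T|-1)}$.

For a line with distinct ends, let $T$ be the smallest member of $\mathcal F$ containing both, and put $\lambda_\ell=\lambda_T$. If the ends $v,w$ lie in the children $S,S'$ of $T$, then

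$$X_\ell/\lambda_\ell=\omega_S-\omega_{S'}+\xi_\ell+(y_h-y_{h'})/\lambda_\ell ,$$

where $\xi_\ell$ is a polynomial in the $t_U$ with $U\subsetneq T$. Apply (11) along the chains of clusters from $v$ to $S$ and from $w$ to $S'$. The weights telescope, so for all **complex** $|t_U|\le1$,

$$\|\xi_\ell\|_*\le(1+\eta)(\rho_S-\rho_v+\rho_{S'}-\rho_w).$$

Suppose $\|y_h/\lambda_\ell\|_*\le\kappa'\rho_v$ and $\|y_{h'}/\lambda_\ell\|_*\le\kappa'\rho_w$, with $\kappa'<1$. Since $|\omega_S-\omega_{S'}|\ge b(\rho_S+\rho_{S'})$, property (3) gives

$${\rm Re}\sqrt{X_\ell^2/\lambda_\ell^2}\ \ge\ c:=2(1-\kappa')\rho_{\min}-(1+\eta-b)\rho_V . \tag{15}$$

Choose $b$ close enough to 1, and then $\eta$ small enough, that $c>0$.

At each order in $y$, the integrand is now $\prod_Tt_T^{s_T-1}$ times a function holomorphic for $|t_T|\le1$, apart from poles at $t_T=0$. Here

$$s_T=d(|T|-1)+2\nu I_T,$$

and $I_T$ counts the lines of $H$ inside $T$. For every integer $j$,

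$$\frac1{s+j}=\frac1{e^{2\pi is}-1}\oint t^{s+j-1}dt,$$

with $t=e^{i\theta}$ and $0\le\theta\le2\pi$. So continuation in $a$ replaces each interval in $t_T$ by this circle.

Take $|\epsilon|=\epsilon_0=1/(4I)$ and $|a|=\epsilon_0/(4I)$. Then $\nu$ is not an integer. Neither is $s_T$, which differs from an integer by the small nonzero quantity $(I_T-|T|+1)\epsilon+2I_Ta$. By the first standard fact, the whole graph is holomorphic inside the $a$ circle. Its value at $a=0$ is thus its average over that circle:

$$
\begin{aligned}
f(y)={}&\oint\frac{da}{2\pi ia}\sum_{\mathcal F,H}\ \prod_{T\in\mathcal F}\oint\frac{t_T^{s_T-1}\,dt_T}{e^{2\pi is_T}-1}\int d^d\omega\,\prod_{T\in\mathcal F}\psi_T(\omega)\;e^{\,i\sum p_h\cdot(x_{v(h)}+y_h)}\\
&\times\prod_{\ell\in H}\big(X_\ell^2/\lambda_\ell^2\big)^\nu\,\Phi_+(m^2X_\ell^2)\prod_{\ell\notin H}m^{-2\nu}\,\Phi_-(m^2X_\ell^2).
\end{aligned}\tag{16}
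$$

Every region of integration is compact. On the contours $|\lambda_\ell|=1$, so (15) shows that (16) is holomorphic for $\|y_h\|_*\le\kappa'\rho_{v(h)}$. It therefore sums the entire Taylor series in $y$. It is also entire in $p$, so (14) holds for complex momenta. For a graph with one vertex there are no $t$ or $\omega$ integrals.

Equations (13), (14) and (16) determine the counterterms of every graph, with any number of derivatives.

**Radii add.** For a function of unconstrained momenta define

$$|G|_\rho=\sup_k|G(k)|\,e^{-\rho\sum_h\|k_h\|}.$$

The same telescoping as before shows that on the contours of (16),

$$\|x_v+y_h\|_*\le(1+\eta)\rho_V,\qquad |X_\ell^2|^{1/2}\le2(1+\eta)\rho_V .$$

These inequalities bound the plane wave and the functions $\Phi_\pm$. By (15), the finitely many Gram derivatives required in (6) cost only powers of $1+m$. The factors $m^{-2\nu}$ stay bounded as $m\to0$.

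Given $\kappa<1<\sigma$, choose $\kappa<\kappa'<1$ and $1+\eta<\sigma$, and apply (7). For $|\epsilon|=\epsilon_0$ we obtain

$$|F_\Gamma|_{\sigma\rho_V}\le K\,e^{2\sigma I\rho_Vm}\prod_v|G_v|_{\kappa\rho_v}. \tag{17}$$

This holds for every connected graph, and the same circles serve for all its contractions.

We next show by induction on $I$ that, for all weights and all $0<\kappa<\sigma$, each pole coefficient satisfies

$$|\hat C_\Gamma|_{\sigma\rho_V}\le K\,e^{2\sigma I\rho_Vm}\prod_v|G_v|_{\kappa\rho_v}. \tag{18}$$

A common rescaling of the weights leaves $\hat C_\Gamma$ unchanged, so we may assume $\kappa<1<\sigma$. Choose $\kappa<\kappa_1<1$. Bound each proper subgraph in (14) by the induction hypothesis with the pair $(\kappa,\kappa_1)$. Then bound $F_{\Gamma/\Theta}$ by (17) with the pair $(\kappa_1,\sigma)$.

Contraction preserves the total weight $\rho_V$. Each line is counted once, either in a subgraph or in the contracted graph, so the mass exponents add up to at most $2\sigma I\rho_Vm$. Cauchy's formula on $|\epsilon|=\epsilon_0$ extracts the pole coefficients and proves (18). The case $m=0$ follows by continuity, since counterterms are polynomial in $m^2$.

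**Proof of the bound (5).** We first choose the extensions of the vertices. The domain $\mathcal E<1$ is convex. By Cartan's extension theorem [13], every holomorphic function on its momentum-conserving slice extends to the whole domain. The open mapping theorem gives a uniform bound for a suitable extension on $\mathcal E\le1/(1+\delta)$.

Take the part of degree $r_v$ and average it over the orthogonal group, in dimension twice the number of legs. This gives a polynomial in scalar products with

$$|G_v(k)|\le K[G_v]\big((1+\delta)\mathcal E(k)\big)^{r_v}\quad\text{for all }k.$$

The case $r=0$ is trivial, so let $r\ge1$. Fix an integer $M\ge|V|/\delta$ and choose

$$\rho_v=\frac{\lfloor Mr_v/r\rfloor+1}{M}.$$

Then $\rho_v\ge r_v/r$ and $\rho_V\le1+\delta$. Only finitely many weight vectors occur, so the constant in (18) is uniform in the degrees.

Since $\sup_{u>0}u^ne^{-\rho u}=(n/e\rho)^n$, we have

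$$|G_v|_{\rho_v}\le K[G_v]\big((1+\delta)r/2e\big)^{r_v}.$$

Equation (18) with $\kappa=1$ and $\sigma=1+\delta$ now gives

$$|C_\Gamma(p)|\le K\Big(\frac{(1+\delta)r}{2e}\Big)^r\exp\!\big[2(1+\delta)^2(\mathcal E+Im)\big]\prod_v[G_v]. \tag{19}$$

Rescale $(p,m)$ so that the exponent equals $r$, and scale back by homogeneity. The result is

$$|C_\Gamma(p)|\le K\,r^{2I-4L}(1+\delta)^{3r}(\mathcal E+Im)^{r+4L-2I}\prod_v[G_v].$$

As $\delta$ is arbitrary, this proves (5).

**Finite parts.** For real Euclidean $p$ and $m>0$, the renormalized graph also obeys (5), with $K$ now allowed to depend on $p$, $m$ and $\mu$.

To see this, remove the cutoff by letting $\lambda_V$ run to infinity in (12), and split each $\lambda_T$ integral at 1. Treat the clusters with $\lambda_T<1$ by circles as above, and leave the other $\lambda_T$ real. Real scales contribute only phases to the plane wave.

On lines with $\lambda_\ell\ge1$, leave $\Delta$ unsplit. By (15), it and its derivatives are bounded by powers times $e^{-cm\lambda_\ell}$. Since the graph is connected, some line has $\lambda_\ell=\lambda_V$. The real integrals therefore converge, uniformly for $m\ge1$. Thus (17) holds without the cutoff for real $p$ and $m\ge1$.

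Insert (18) for the counterterm vertices and repeat the rescaling after (19). The rescaled mass exceeds 1 for all but finitely many $r$. The noninteger dimensions of the terms contribute only a power of $r$. Averaging their sum over $|\epsilon|=\epsilon_0$ gives the renormalized graph and the stated bound.

**The renormalization group equation.** Let all couplings belong to $\mathcal A(\Lambda)$. The number of ways to distribute $r$ derivatives among the vertices is polynomial in $r$. By (5), the full derivative expansion of $C_\Gamma$ therefore converges absolutely and locally uniformly for $\mathcal E(p)+Im<\Lambda$. The expansion of the renormalized graph converges at real Euclidean momenta in this domain when $m>0$.

The sum is again an integral of the couplings over a finite region. Fix $p$ and $\Lambda'$ with $\mathcal E(p)+Im<\Lambda'<\Lambda$. At fixed degrees, the simple pole of $C_\Gamma(p)$ is a multilinear form on spaces whose dimensions are polynomial in $r$. By (5), its norm relative to suprema on $\mathcal E\le\Lambda'$ decreases geometrically with $r$.

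Expand this form in Auerbach bases, for which both the basis vectors and their dual functionals have norm one. Represent each dual functional by a measure of total variation one, using the Hahn–Banach theorem. Averaging over the phase of the momenta at each vertex makes these measures annihilate all other degrees. The sum over degrees then converges in total variation to a complex measure $\Xi_{\Gamma,p,m}$, independent of the couplings.

The MS $\beta$ function is $L$ times the simple pole [16]. Let $w_\Gamma$ be the symmetry factor times $(-1)^{|V|+1}$, and include crossed graphs in the sum. We arrive at

$$\boxed{\ \mu\frac{dG_N(p)}{d\mu}=\sum_\Gamma w_\Gamma L_\Gamma\operatorname*{Res}_{\epsilon=0}C_\Gamma(p)=\sum_\Gamma w_\Gamma L_\Gamma\int_{\mathcal E(k_v)\le\Lambda'}d\Xi_{\Gamma,p,m}(k)\prod_vG_v(k_v)\ } \tag{20}$$

where the sum over graphs is taken order by order. The kinetic counterterm is kept in $G_2$. Rescaling the field adds the usual term proportional to $G_N$.

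For $m=0$, every term of (20) belongs to $\mathcal A(\Lambda)$. By iteration, so does every order of its perturbative solution, at every $\mu$. For $m>0$, a theory with $\phi\to-\phi$ symmetry and no two-point insertions has $I\le2L+N/2-2$. The guaranteed domain then shrinks at most linearly with the loop order.

**Checks and sharpness.** Take the massless local limit $G_4=g$, with two vertices.

For two lines, $s_V=\epsilon$ at $a=0$. The $t$ integral in (16) gives $1/\epsilon$, and the $\omega$ integral gives $2\pi^2/(4\pi^2)^2$. Hence $C=-g^2/(8\pi^2\epsilon)$. With three channels and symmetry factor $1/2$, we recover $\beta=3g^2/16\pi^2$.

For three lines, $s_V=-2+2\epsilon$, and the pole comes from the quadratic term of the plane wave. We find $C=g^2p^2/[2\epsilon(16\pi^2)^2]$. With symmetry factor $1/6$, this gives the known two-loop anomalous dimension $g^2/[12(16\pi^2)^2]$.

The massless domain cannot be enlarged. A factor $1/((p_1+p_2)^2+\Lambda^2)$ at a vertex carrying both $p_1$ and $p_2$ passes unchanged into the counterterm, and it is singular at $\mathcal E=\Lambda$.

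The mass shift in (5) is also attained at every loop order. Take one vertex with two external legs and $L$ closed petals, so that $I=L$. For even $r$ let

$$G=\big((p+k_1+\dots+k_L)^2\big)^{r/2},$$

which has $[G]\le1$. The pole of a single petal is $-m^2/(8\pi^2\epsilon)$ times the average over $k=ime$, with $e\in S^3$ [2]. At $p=i\mathcal Ee_0$, the leading pole of the counterterm therefore has modulus

$$\Big(\frac{m^2}{8\pi^2}\Big)^L\Big\langle\big|\mathcal Ee_0+m\sum_je_j\big|^r\Big\rangle .$$

Its $r$th root tends to $\mathcal E+Lm$.

The integro-differential equation of [1,2] thus has a convergent counterpart at every loop order, with a domain that is optimal for massless fields. Formula (16) is less compact than the one-loop angular integral. We have not shown that loop corrections to the matching lie in $\mathcal A(\Lambda)$, and we make no claim about the sum over loop orders. Whether $Im$ can be replaced by $Lm$ for every graph remains open.
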